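# Axiomatising the full diagram language of finite automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piedeleu and Zanasi gave a finite theory of string diagrams that is complete for the diagrams representing finite automata. They left open the completeness and the expressive power of their full language. We settle both questions. The full language is axiomatised by finitely many laws and two recursion schemes. With finitely many auxiliary generators it has a finite, purely equational axiomatisation. No finite axiomatisation exists without auxiliary generators, or with auxiliary generators definable in monadic second-order logic.

## 1. Introduction

### The language

Fix a finite nonempty alphabet Σ, and let 𝓛 be the set of all languages over Σ. The language **Syn** of [2] is the free strict symmetric monoidal category on two objects ▶, ◀, a cup and a cap, and the generators below. We write m→n for ▶ᵐ→▶ⁿ. Inputs are called x and outputs y.

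| kind | generator | meaning |
|---|---|---|
| black | cp: 1→2 | x ⊆ y₁ and x ⊆ y₂ |
| black | mg: 2→1 | x₁ ⊆ y and x₂ ⊆ y |
| black | del: 1→0, gen: 0→1 | no constraint |
| letter | a: 1→1, for a∈Σ | xa ⊆ y |
| white | and: 2→1 | x₁∩x₂ ⊆ y |
| white | or: 1→2 | x ⊆ y₁∪y₂ |
| white | top: 0→1 | y = Σ\* |
| white | bot: 1→0 | x = ∅ |

A wire, including a cup or cap, denotes inclusion in the direction of its arrow. Sequential composition is relational composition, and ⊗ is the product. So each diagram c denotes a relation ⟦c⟧ that is *monotone*: closed downwards in inputs and upwards in outputs. *Automata-diagrams* are the diagrams without white generators.

We call letters and white generators *boxes*. An *extension* of Syn adds finitely many boxes of types m→n, each denoting a monotone relation on 𝓛. It is *regular* if these relations are definable in monadic second-order logic (MSO) over the tree Σ\* with successors w↦wa.

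A *theory* T is a set of inequalities c≤d between diagrams. An equation counts as two inequalities. Derivability T⊢c≤d is the least preorder containing T and compatible with both compositions. An inequality is *valid* if ⟦c⟧⊆⟦d⟧, and T is *sound* if its axioms are valid.

### Previous results

The paper [1] claimed a finite equational theory complete for all diagrams of a three-sorted language. The journal version [2] reports that this claim was mistaken and replaces that language by Syn. It proves the best result I know of for this problem [2, Theorem 3.3]: a finite sound theory of inequalities, KDA, is complete **for automata-diagrams**. The white generators serve there as auxiliary symbols. Completeness for all of Syn, and the description of the relations Syn defines, are explicitly left open.

Related completeness theorems concern other languages or semantics:

- monotone Boolean relations, without letters [3];
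- simulation and behavioural distance [4, 5];
- transducers and sofic relations on words, using a simulation principle as an extra proof rule [6];
- rational functions, using type-indexed families of equations [7];
- MSO on infinite trees, using full logical deduction [8].

### New results

Section 3 defines a finite theory **B** over Syn, and its enlargement **B**<sup>∞</sup> by two explicit schemes.

**Theorem 1 (completeness).** For all diagrams c, d of Syn of the same type, ⟦c⟧⊆⟦d⟧ if and only if **B**<sup>∞</sup>⊢c≤d.

**Theorem 2 (finite axiomatisation).** There are an extension of Syn and a finite sound theory **B**⁺ over it that derives every valid inequality between diagrams of Syn.

**Theorem 3 (the boundary of finiteness).**

- (a) **B** derives every valid c≤d in which c is any diagram of Syn and d contains neither *and* nor *or*.
- (b) Let g be *and* or *or*. No finite sound theory over Syn, or over a regular extension, derives all valid equations between diagrams of Syn whose only white generator is g.

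Thus the fragment with a given set X of white generators is axiomatised by a finite sound theory over Syn exactly when X⊆{top, bot}. In particular, KDA is incomplete for Syn, and finitely many further axioms cannot repair it.

**Theorem 4 (equations suffice).** For each T among **B**<sup>∞</sup>, **B**⁺ and **B**, there is a sound theory over the same generators that consists only of equations and derives every equation that T derives. For **B**⁺ and **B** it is finite.

**Theorem 5 (expressive power).** A monotone relation in 𝓛ᵐ×𝓛ⁿ is denoted by a diagram of Syn if and only if it is MSO-definable, closed in the product topology, and closed under simultaneous left quotients L↦w⁻¹L.

Theorems 2 and 4 extend the finite completeness theorem from automata-diagrams to all of Syn. As in [2], completeness is not claimed for diagrams containing the auxiliary symbols. Theorem 3(b) shows that such symbols are necessary, and that they cannot all be MSO-definable.

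**Sources of ideas.** Section 2 adapts the chase of database theory and the correspondence between diagrams and conjunctive queries [9]. The lattice laws follow [2, 3]. Viewing monadic logic through Boolean algebras with operators is in the spirit of [10]. The use of large primes against finite bases goes back to Redko and Conway [11, 12]. Section 7 uses the idea of Kleene and of Craig and Vaught [13, 14] of replacing a scheme by an evaluation operation.

We use two standard results.

- **Coherence** [15]. Modulo the snake equations, diagrams with isomorphic directed wiring graphs are equal.
- **Büchi–Rabin** (see [16]). Every MSO-definable set of labellings of Σ\* by a finite set is recognised by a nondeterministic Muller tree automaton. Acceptance on a branch depends only on the states occurring infinitely often on it.

## 2. Diagrams as constraint systems

### Structures

A *structure* is a nonempty poset M with a monotone relation for each box. Reading ≤ for ⊆ in wires and black generators gives a denotation ⟦c⟧<sub>M</sub>. If M satisfies a theory, it satisfies everything the theory derives.

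Let **W** consist of the snake equations, the cocommutative comonoid laws for (cp, del), and the commutative monoid laws for (mg, gen). These hold in every structure.

Bending boundary wires preserves and reflects both truth in a structure and derivability in any theory containing **W**. We therefore consider only diagrams of type m→n.

### Systems

An *atom* is an expression g(x̄;ȳ), where g is a box or the identity wire and x̄, ȳ are lists of variables of the right lengths. We write x≤y for id(x;y). A *system* is a finite set of variables with a finite multiset of atoms on them. A *solution* in M is an assignment satisfying all atoms.

For a system Γ and lists ū, v̄ of its variables, called *ports*, define a diagram ⟨ū | Γ | v̄⟩ as follows. Take one box or wire for each atom, and one *junction* for each variable. The junction of x merges its incoming wires and then copies the result, using gen or del when there are no wires to merge or copy to. It receives a wire for each occurrence of x in ū or as an output of an atom. It sends a wire for each occurrence in v̄ or as an input of an atom.

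By coherence this is well defined modulo **W**. By monotonicity,

(1) (s̄,t̄) ∈ ⟦⟨ū|Γ|v̄⟩⟧<sub>M</sub> iff some solution β has s̄≤β(ū) and β(v̄)≤t̄.

Conversely, given a diagram e, regard its black nodes as junctions. Insert a trivial junction at every boundary port, at every port of a box, and on every closed loop. Each remaining piece of wire is an atom x≤y. This gives a system e[ū;v̄], where ū, v̄ are the boundary junctions, and

e = ⟨ū | e[ū;v̄] | v̄⟩ modulo **W**.

The restrictions of its solutions to ū, v̄ form exactly ⟦e⟧<sub>M</sub>. Adding an instance e[x̄;ȳ] to another system, with its other variables fresh, wires in a copy of e as though it were a box.

Put c⊓d = ⟨ū | c[ū;v̄]+d[ū;v̄] | v̄⟩. In every structure this denotes the intersection of the two relations. So the inclusion c≤d can be expressed by the equation c=c⊓d.

### Rules

A *rule* Φ⇒Ψ is a pair of systems with designated *shared* variables. The other variables are *private*, and are marked by ∃.

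To apply the rule, substitute variables of a system C for the shared variables, possibly identifying some, and replace C+Φ by C+Ψ. Private variables must be distinct, must not belong to C, and must not be ports. Systems are considered up to renaming of non-port variables.

A rule is *true* in M if every assignment to the shared variables that extends to a solution of Φ also extends to a solution of Ψ. The *inequalities of the rule* are

⟨x̄ | Φ | x̄⟩ ≤ ⟨x̄ | Ψ | x̄⟩,

one for each of the finitely many ways of identifying shared variables. Here x̄ lists the distinct shared variables after identification.

**Lemma 6.** A rule is true in M if and only if its inequalities hold in M. If an application of the rule turns Γ into Γ′, then these inequalities and **W** derive ⟨ū|Γ|v̄⟩≤⟨ū|Γ′|v̄⟩.

*Proof.* By (1), truth implies the inequalities. For the converse, apply (1) to pairs (s̄,s̄), which force β(x̄)=s̄.

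For the second claim, reassociate the junction of each shared variable. Merge first the wires coming from C and the boundary, and copy last the wires going to them. This exhibits ⟨x̄|Φ|x̄⟩ as a subdiagram, in a context that does not depend on Φ. ∎

The *structural rules* are the following, where α is an atom and g is a box or the identity.

- **(S1)** α ⇒ ∅, and α ⇒ α, α.
- **(S2)** ∅ ⇒ x≤x.
- **(S3)** ∅ ⇒ ∃z. x≤z, z≤x.
- **(S4)** x̄′≤x̄, g(x̄;ȳ), ȳ≤ȳ′ ⇒ g(x̄′;ȳ′).
- **(S5)** Add or remove a private variable that occurs in no atom.

They are true in every structure. Let **S** be the finite theory consisting of **W** and their inequalities.

We also regard any axiom e≤f as the rule e[x̄;ȳ]⇒f[x̄;ȳ]. Applying this rule just replaces a subdiagram e by f.

**Proposition 7.** For a countable theory T⊇**S**, the following are equivalent.

1. T⊢c≤d.
2. ⟦c⟧<sub>M</sub>⊆⟦d⟧<sub>M</sub> in every structure M satisfying T.
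3. c[ū;v̄] ⇒\* d[ū;v̄], using structural rules and axioms of T.

*Proof.* We have seen 3⇒1⇒2. For 2⇒3, call a map of variables that carries atoms to atoms a *homomorphism*.

*Claim.* Suppose Γ and Θ have a set V of variables in common, containing the ports, and h:Θ→Γ is a homomorphism fixing V. Then Γ⇒\*Θ.

To see this, use (S3) to add each variable z of Θ outside V, together with z≤h(z) and h(z)≤z. For z∈V add z≤z by (S2). Obtain each atom α of Θ from h(α) by (S4), duplicating premises as needed. Delete all other atoms and variables by (S1) and (S5). This proves the claim.

Let Γ₀ be c[ū;v̄] with one extra isolated variable. Build an increasing sequence Γₖ by steps of three kinds:

- add an atom x≤x;
- add the conclusion of an instance of (S4) whose premises are present;
- if e≤f is in T and e[x̄;ȳ] maps homomorphically to Γₖ fixing x̄, ȳ, add f[x̄;ȳ] with fresh private variables.

In each case Γₖ⇒\*Γₖ₊₁. For the third kind, first add e[x̄;ȳ] by the claim, and then apply the axiom. There are countably many tasks, so we can schedule them so that each one that becomes applicable is eventually performed.

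In the union of the Γₖ, the atoms x≤y form a preorder, and the box atoms form monotone relations. Let M be the quotient poset. Any solution of a system in M lifts, under any choice of representatives, to a homomorphism into some Γₖ. The steps of the third kind therefore ensure that M satisfies T.

The classes of (ū,v̄) belong to ⟦c⟧<sub>M</sub>, hence to ⟦d⟧<sub>M</sub>. So d[ū;v̄] maps to some Γₖ fixing the ports. The claim gives 3. ∎

## 3. The axioms

The finite theory **B** is **S** together with the following laws, where a ranges over Σ.

| | |
|---|---|
| (B1) | id₂ ≤ and;cp  and  cp;and ≤ id₁ |
| (B2) | id₂ ≤ mg;or  and  or;mg ≤ id₁ |
| (B3) | id₀ ≤ top;del  and  del;top ≤ id₁ |
| (B4) | id₀ ≤ gen;bot  and  bot;gen ≤ id₁ |
| (B5) | (or⊗id₁);(id₁⊗and) = and;or |
| (B6) | cp;(a⊗a) ≤ a;cp  and  del ≤ a;del |
| (B7) | a;or ≤ or;(a⊗a)  and  a;bot ≤ bot |

A *Σ-algebra* is a Boolean algebra with a Boolean endomorphism σₐ for each a∈Σ. It is a structure: the white boxes have their lattice meanings, and a(x;y) means x≤σₐy. The standard structure 𝓛 is a Σ-algebra, with σₐK={w : wa∈K}.

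**Lemma 8.** The structures satisfying **B** are exactly the Σ-algebras.

*Proof.* Law (B5) says

(2) x∧x′ ≤ z∨z′ iff there is y with x≤z∨y and y∧x′≤z′.

In a Boolean algebra, "if" follows from distributivity, and for "only if" we take y=x∧¬z. The other laws are immediate in a Σ-algebra.

Conversely, let M satisfy **B**. Given x, y, the first law of (B1) provides z≤x,y with and(x,y;z). The second says that if and(x,y;w), then every lower bound of x, y is below w. So z is the meet x∧y, and and(x,y;w) holds exactly when x∧y≤w. In the same way, (B2)–(B4) give joins, 1 and 0, and the intended meanings of the other white boxes.

Hence (2) holds in M. Its "if" direction gives (z∨y)∧x≤z∨(y∧x), and applying this twice gives distributivity. Its "only if" direction, applied to 1∧t≤t∨0, gives a complement of t.

Laws (B6) and (B7) now say:

- a(x;y) and a(x;y′) imply a(x;y∧y′);
- a(1;1);
- a(x;y∨y′) implies x≤u∨u′ for some u, u′ with a(u;y) and a(u′;y′);
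- a(x;0) implies x=0.

Given y, apply the third property to a(1;y∨¬y). We get u∨u′=1 with a(u;y) and a(u′;¬y). If a(x;y), then a(x∧u′;0), so x∧u′=0 and x≤u. Thus σₐy:=u satisfies a(x;y) ⇔ x≤σₐy. The four properties say that σₐ preserves ∧, 1, ∨ and 0. ∎

We use equations between Σ-algebra terms as abbreviations for systems, naming subterms by private variables:

- x=y is x≤y, y≤x;
- z=x∧y is and(x,y;z), z≤x, z≤y, and joins are dual;
- z=1 and z=0 are the atoms top and bot;
- z=¬x is x∧z=0, x∨z=1;
- z=σₐx is a(z;x), a(¬z;¬x).

The theory **B**<sup>∞</sup> adds to **B** the inequalities of the following rules. The variables x̄ are shared, and fₐ, g are arbitrary tuples of Boolean terms.

**(Rec)** ∅ ⇒ ∃z̄. σₐz̄ = fₐ(x̄,z̄) for all a∈Σ.

**(Corec)** ∅ ⇒ ∃z̄. z̄ = g(x̄,(σₐz̄)<sub>a∈Σ</sub>).

Both are true in 𝓛. For (Rec), choose the bits of z̄ at the empty word and continue by induction on length. For (Corec), fix h, choose the bits arbitrarily at words of length at least h, and compute backwards. This satisfies the equations at all words shorter than h. Compactness gives a solution at all words. So **B**<sup>∞</sup> is sound.

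## 4. Proof of Theorem 1

### Colourings and runs

Let M be a Σ-algebra. By Stone's representation theorem, M is a field of subsets of its set Ω of ultrafilters. Put ωa=σₐ⁻¹(ω). Then σₐx={ω : ωa∈x}. For M=𝓛 we may instead take Ω=Σ\*.

A *colouring* is a map from Ω to a finite set whose fibres belong to M. Tuples in Mᵏ are the same as colourings into 2ᵏ. Colourings are closed under pairing, post-composition, and the shifts ξ↦(ω↦ξ(ωa)).

If M satisfies **B**<sup>∞</sup>, then for every colouring ξ:Ω→F, every finite nonempty Z, and all maps fₐ, g of the appropriate types, there are colourings ζ,η:Ω→Z with

(3) ζ(ωa) = fₐ(ξ(ω),ζ(ω)),

(4) η(ω) = g(ξ(ω),(η(ωa))ₐ).

Indeed, embed F in a Boolean cube and present Z as a retract of another. Every map between cubes is given by Boolean terms. Apply (Rec) or (Corec), and compose the solution with the retraction.

For a diagram c:m→n, let Q be the set of 0/1 assignments to the variables of c[ū;v̄]. Let π:Q→2<sup>m+n</sup> be restriction to the ports. Let R⊆Q×Q<sup>Σ</sup> consist of the tuples (q,(qₐ)ₐ) such that

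- q satisfies all non-letter atoms in the two-element algebra;
- q(x)≤qₐ(y) for every atom a(x;y).

The solutions of c[ū;v̄] in M are exactly the colourings ξ:Ω→Q with

(ξ(ω),(ξ(ωa))ₐ) ∈ R for all ω.

The relation ⟦c⟧<sub>M</sub> consists of their projections πξ.

Call a solution t:Σ\*→Q in 𝓛 a *run*. Since R is a local condition, the following hold.

- Subtrees of runs are runs.
- Replacing a subtree of a run by a run with the same root label gives a run.
- If (q,(qₐ))∈R, then runs with root labels qₐ can be joined under a root q.
- If ξ is a solution in M and ω∈Ω, then the *unfolding* ξ<sub>ω</sub>(w)=ξ(ωw) is a run.

### Completeness

Suppose ⟦c⟧⊆⟦d⟧. Let Q, R, π belong to c, and Q′, R′, π′ to d. Let M satisfy **B**<sup>∞</sup>, and let ξ be a solution for c in M. By Proposition 7 it suffices to find a solution ζ for d in M with π′ζ=πξ.

For a run t of c, put

A(t) = {t′(ε) : t′ is a run of d and π′t′=πt}.

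This set is nonempty because ⟦c⟧⊆⟦d⟧. For q∈Q and sets Aₐ⊆Q′, put

pre(q,(Aₐ)) = {q′ : π′q′=πq, and (q′,(q′ₐ))∈R′ for some q′ₐ∈Aₐ}.

If tₐ are the immediate subtrees of t, then A(t)=pre(t(ε),(A(tₐ))ₐ). Let

I(q) = {A(t) : t is a run of c with t(ε)=q}.

Joining runs under a root shows that

(5) if (q,(qₐ))∈R and Aₐ∈I(qₐ) for all a, then pre(q,(Aₐ))∈I(q).

Unfolding shows that I(ξ(ω)) is nonempty for every ω.

**Step 1: sets of states.** For each q choose a self-map r<sub>q</sub> of the power set of Q′ that is a retraction onto I(q) whenever I(q)≠∅. By (4), applied to the colouring formed by ξ and its shifts, there is a colouring η with

η(ω) = pre(ξ(ω), (r<sub>ξ(ωa)</sub>(η(ωa)))ₐ).

By (5), η(ω)∈I(ξ(ω)) for every ω. The retractions in this equation therefore act trivially, and

(6) ∅ ≠ η(ω) = pre(ξ(ω),(η(ωa))ₐ).

**Step 2: single states.** For each A⊆Q′ choose a self-map ρ<sub>A</sub> of Q′ that is a retraction onto A whenever A≠∅. For each q, each family Ā=(Aₐ) and each q′∈pre(q,Ā), choose witnesses nextₐ(q,Ā,q′)∈Aₐ as in the definition of pre. Extend nextₐ arbitrarily to other arguments. By (3) there is a colouring ζ₀ with

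ζ₀(ωa) = nextₐ(ξ(ω), (η(ωb))<sub>b∈Σ</sub>, ρ<sub>η(ω)</sub>(ζ₀(ω))).

Put ζ(ω)=ρ<sub>η(ω)</sub>(ζ₀(ω)). Then ζ(ω)∈η(ω). By (6), π′ζ(ω)=πξ(ω) and ζ₀(ωa)∈η(ωa). Hence ζ(ωa)=ζ₀(ωa). The choice of nextₐ now gives (ζ(ω),(ζ(ωa))ₐ)∈R′. So ζ is the required solution. ∎

## 5. Proof of Theorem 3(a)

Suppose ⟦c⟧⊆⟦d⟧ and the boxes of d are among the letters, top and bot. Let M be any Σ-algebra and ξ a solution for c in M. By Proposition 7 and Lemma 8, it suffices to show πξ∈⟦d⟧<sub>M</sub>.

Let t be a run of c, with πt=(L̄,K̄). Let λᵗ be the least assignment of languages to the variables of d[ū;v̄] that has Lᵢ⊆λᵗ(uᵢ) and satisfies the order, letter and top atoms. Since (L̄,K̄)∈⟦d⟧, this assignment lies below a solution with port values (L̄,K̄). So it also satisfies the bot atoms, and λᵗ(vⱼ)⊆Kⱼ.

Each step generating λᵗ either keeps a word or appends a letter. Therefore whether w∈λᵗ(z) depends only on the labels of t at prefixes of w.

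Define

N(z) = {t(w) : t is a run of c and w∈λᵗ(z)},  β(z) = ξ⁻¹(N(z)) ∈ M.

We check that β is a solution and satisfies the port conditions of (1).

- For an atom z≤z′ we have N(z)⊆N(z′).
- For a bot atom on z we have N(z)=∅.
- For a top atom on z, take t=ξ<sub>ω</sub> and w=ε. This gives ω∈β(z) for every ω.
- The same choice shows that β(uᵢ) contains the i-th input of πξ.
- Every element of N(vⱼ) has j-th output bit 1. So β(vⱼ) is contained in the j-th output of πξ.
- Consider an atom a(z;z′) and ω∈β(z). Choose t, w with t(w)=ξ(ω) and w∈λᵗ(z). Replace the subtree of t at w by ξ<sub>ω</sub>, obtaining a run s. The labels at prefixes of w are unchanged, so w∈λˢ(z) and wa∈λˢ(z′). Hence ξ(ωa)=s(wa)∈N(z′). Thus β(z)≤σₐβ(z′).

Therefore πξ∈⟦d⟧<sub>M</sub>. ∎

## 6. Proof of Theorem 3(b)

Let T be a finite sound theory over a regular extension. We construct a structure that satisfies T but violates two valid inequalities.

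For each axiom e≤f of T, the set of solutions of f[ū;v̄] in 𝓛 is MSO-definable. Fix a Muller automaton recognising it. Its input labels consist of *port bits* and *witness bits*, the latter for the non-port variables. Choose N≥1 bounding the numbers of states of these automata, and a prime p>2ᴺ.

### Tame sequences

An array (s<sub>n,i</sub>), indexed by n∈ℕ and at least by 0≤i<n, is *tame* if there are k,m≥1 with p∤m such that

s<sub>n,i</sub> = s<sub>n,i+m</sub> whenever k≤i and i+m≤n−k.

The constants k, m do not depend on n. Tameness is preserved by forming finite tuples, by applying a fixed function, and by shifting i by one.

**Lemma 9.** Let s be tame, and let z take values in a set of size r<p. Suppose that, for a fixed function F, either

- z<sub>n,i+1</sub>=F(s<sub>n,i</sub>,z<sub>n,i</sub>) for all i<n, or
- z<sub>n,i</sub>=F(s<sub>n,i</sub>,z<sub>n,i+1</sub>) for all i<n.

Then z is tame.

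*Proof.* Let k, m be constants for s. We show that k′=k+mr and m′=m·r! work for z. Note that p∤m′. Every self-map G of an r-element set satisfies Gʳ=G<sup>r+r!</sup>.

Suppose k′≤i and i+m′≤n−k′. In the first case put j=i−mr. Between positions j and i+m′, each successive block of m steps applies the same map G. So

z<sub>n,i</sub> = Gʳ(z<sub>n,j</sub>) = G<sup>r+r!</sup>(z<sub>n,j</sub>) = z<sub>n,i+m′</sub>.

In the second case argue backwards from j=i+m′+mr. ∎

Fix a∈Σ, and let D be the set of words not beginning with a, including ε. Every word is uniquely aⁱw with w∈D. The *i-th slice* of a labelled tree t is the map t[i] on D given by t[i](w)=t(aⁱw). A sequence of trees (tₙ) is *tame* if the array (tₙ[i]) is tame. A language is a tree labelled by bits.

Let Mₚ be the set of tame sequences of languages, with order and boxes interpreted componentwise. This is a structure. A solution of a system in Mₚ is exactly a tame sequence of solutions in 𝓛.

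**Lemma 10.** Mₚ satisfies T.

*Proof.* Let e≤f be an axiom, and let the tame sequence (tₙ) of port labellings belong to the denotation of e in Mₚ. Each tₙ belongs to ⟦e⟧, hence to ⟦f⟧. We must choose witnesses for f that form a tame sequence. We use the automaton fixed for this axiom.

Let A<sub>n,i</sub> be the set of states from which the subtree of tₙ at aⁱ is accepted, for some choice of witness bits.

For states q, q′ and a slice τ, a *(q,τ,q′)-piece* is a labelling of D by witness bits and states such that

- the state at ε is q;
- with port bits τ, and state q′ at the node a, there is a legal transition at every node of D;
- every infinite branch inside D is accepting.

Acceptance ignores finite prefixes of branches. Hence

A<sub>n,i</sub> = {q : a (q,tₙ[i],q′)-piece exists for some q′∈A<sub>n,i+1</sub>}.

Since 2ᴺ<p, Lemma 9 shows that the array A is tame.

For each triple (q,τ,A′) for which it is possible, fix a state q′∈A′ and a (q,τ,q′)-piece. For each n, start with an initial state q<sub>n,0</sub>∈A<sub>n,0</sub>. For i<n, use the choice fixed for (q<sub>n,i</sub>, tₙ[i], A<sub>n,i+1</sub>) to label the i-th slice and to obtain q<sub>n,i+1</sub>∈A<sub>n,i+1</sub>. On the subtree at aⁿ, use any witnesses and accepting run from q<sub>n,n</sub>.

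This gives an accepting run, and so a solution for f extending tₙ. By Lemma 9 the array (q<sub>n,i</sub>) is tame. For i<n, the i-th witness slice is a fixed function of three tame arrays. So the witnesses form a tame sequence. ∎

We need one more observation.

**(†)** If (Zₙ)∈Mₚ, then for large n there cannot be two residue classes modulo p such that aⁱ∈Zₙ for all i<n in the first, and aⁱ∉Zₙ for all i<n in the second.

Indeed, for large n membership is constant on i=k, k+m, …, k+(p−1)m, and these numbers cover all residues.

In the examples below, the subscripts of z range over ℤ/p.

### The generator *and*

Put

c = ⟨x | a(x;r), a(r;r), and(x,r;y), a(y;y) | y⟩,

d = ⟨z₀ | a(zᵢ;zᵢ₊₁) for all i, and(z₀,z₁;y) | y⟩.

Taking least solutions shows that

- (L,K)∈⟦c⟧ iff (L∩La⁺)a\* ⊆ K;
- (L,K)∈⟦d⟧ iff L(aᵖ)\* ∩ La(aᵖ)\* ⊆ K.

Suppose w=ua<sup>pi</sup>=va<sup>pj+1</sup> with u,v∈L. Then u≠v, and the longer of the two belongs to L∩La⁺. So w∈(L∩La⁺)a\*. Thus c≤d is valid.

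In Mₚ take the constant sequences L={ε} and K=∅. They satisfy c, with the tame witnesses x={ε}, r=a⁺, y=∅. In a solution for d we would have z₀⊇(aᵖ)\*, z₁⊇a(aᵖ)\* and z₀∩z₁=∅ in every component. Then z₀ contradicts (†). So c≤d fails in Mₚ.

### The generator *or*

Put

c = ⟨y | a(y;y), or(y;x,r), a(r;r), a(r;x) | x⟩,

d = ⟨y | or(y;z₀,z₁), a(zᵢ₊₁;zᵢ) for all i | z₀⟩.

Suppose (L,K)∈⟦c⟧ and w∈L. All words waⁱ lie in y. If one lies outside K, it lies in r, and then all later ones lie in K. So at most one word waⁱ lies outside K.

For 0≤i<p put zᵢ={w : waⁱ(aᵖ)\*⊆K}. These languages satisfy the letter atoms of d, and z₀⊆K. The previous paragraph gives L⊆z₀∪z₁. Thus c≤d is valid.

In Mₚ take Lₙ=Σ\* and Kₙ=Σ\*∖{aⁿ}. They satisfy c, with witnesses yₙ=Σ\*, xₙ=Kₙ and rₙ=aⁿa\*. All these sequences are tame, since their slices are constant for i<n.

In the n-th component of a solution for d, we have aⁿ∉z₀. By induction, a<sup>n−j</sup>∉z<sub>j mod p</sub> for 0≤j≤n. Also z₀∪z₁=Σ\*. So a<sup>n−j</sup> is outside z₀ when j≡0, and inside z₀ when j≡1. This contradicts (†), so c≤d fails in Mₚ.

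In both cases the equation c=c⊓d is valid, uses only the specified white generator, and fails in Mₚ. By Lemma 10, T does not derive it. ∎

## 7. Proof of Theorem 2

### Operations as boxes

For any operation F:𝓛ʳ→𝓛, monotone or not, introduce a box F<sup>♯</sup>:(r+1)→(r+1) denoting

{(s̄,t̄) : s̄ ≤ (x̄,F(x̄)) ≤ t̄ for some x̄}.

This relation is monotone and nonempty. The atom F<sup>♯</sup>(x̄,y;x̄,y) holds exactly when F(x̄)=y, and we write it that way. The rules

∅ ⇒ ∃y. F(x̄)=y  and  F(x̄)=y, F(x̄)=y′ ⇒ y≤y′

are true in 𝓛. In any structure where they are true, this atom is the graph of an operation.

By naming subterms, we can then express as rules all identities between terms and all sentences ∀x∃z. s=t. By Lemma 6, it suffices to find finitely many operations on 𝓛, and finitely many true sentences of these forms, that imply (Rec) and (Corec) in every Σ-algebra with such operations.

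### The operations

First add δₐK=Ka, with the identities

(7) σₐδₐx=x, and σ<sub>b</sub>δₐx=0 for b≠a.

Fix a bijection between 𝓛 and the set 𝓛<sup>ℕ</sup> of streams. Through it, the head and tail of a stream become operations hd and tl on 𝓛.

Perform the following construction twice, once for τ=σ and once for τ=δ. Let 𝒞 be the set of maps E:𝓛<sup>ℕ</sup>→𝓛<sup>ℕ</sup> such that each component of E(z) is given by a finite Boolean combination of fixed languages and of the languages τₐzᵢ.

Every E∈𝒞 has a fixed point. For τ=δ, define it by induction on word length. For τ=σ, use the compactness argument given for (Corec). It applies because the equation for any one component at any one word involves finitely many bits.

The set 𝒞 has the cardinality of the continuum, so we identify it with 𝓛 by another bijection. Add the operation app(E,z)=E(z), and abbreviate hd(app(E,z)) to val(E,z). By the definition of 𝒞, there are operations const, varₐ, up, nand and cons with values in 𝒞 that satisfy

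- val(const(x),z) = x;
- val(varₐ,z) = τₐ(hd z);
- app(up(E),z) = app(E,tl z);
- val(nand(E,E′),z) = ¬(val(E,z)∧val(E′,z));
- val(cons(E,E′),z) = val(E,z);
- tl(app(cons(E,E′),z)) = app(E′,z).

Add these identities and the sentence

(8) ∀E ∃z. app(E,z)=z.

Let **B**⁺ be **B** together with the inequalities of all the rules introduced in this section. It is finite and sound.

### Deriving the schemes

Let M satisfy **B**⁺, and write zᵢ=hd(tlⁱz). By the first four identities, every Boolean combination of elements of M and of expressions τₐzᵢ equals val(E,z), for some E∈M and all z∈M.

Given finitely many such elements E₀,…,Eₙ₋₁, repeated use of cons gives an E with hd(tlⁱ(app(E,z)))=val(Eᵢ,z) for all i<n. By (8), every finite system

zᵢ = (a Boolean combination of parameters and of the τₐzⱼ),  i<n,

therefore has a solution in M.

For τ=σ this is (Corec). For τ=δ, solve

zᵢ = ⋁ₐ (δₐ1 ∧ f<sub>a,i</sub>(δₐx̄,δₐz̄)).

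Applying the Boolean endomorphism σ<sub>b</sub> and using (7) gives σ<sub>b</sub>zᵢ=f<sub>b,i</sub>(x̄,z̄). This is (Rec).

So every structure satisfying **B**⁺ satisfies **B**<sup>∞</sup>. By Theorem 1 it satisfies every valid inequality of Syn. By Proposition 7, **B**⁺ derives them all. ∎

## 8. Proof of Theorem 4

Let T be one of the three theories. It is sound, contains **S**, and all its boxes denote nonempty relations.

If both Φ⇒Ψ and Ψ⇒Φ are true in 𝓛, write Φ⇔Ψ and call this a *reversible rule*. Its inequalities pair up into finitely many valid equations. We will simulate any cycle of rule applications by reversible rules. The idea is that a union of relations is unchanged when we add a summand contained in an existing one.

### Switches

In 𝓛, the equations σₐb=b for all a∈Σ hold exactly when b is 0 or 1. Call this system sw(b). Define further abbreviations, each with its own private variables.

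- b=b′⊔b″ is the system sw(b′), sw(b″), b′∧b″=0, b=b′∨b″.
- b▷(x=y) is the system sw(b), b∧x=b∧y.
- b▷g(x̄;ȳ) is the system ∃x̄′,ȳ′. sw(b), g(x̄′;ȳ′), b▷(x̄=x̄′), b▷(ȳ=ȳ′).

Since g denotes a nonempty relation, b▷α says: either b=0, or b=1 and α holds. For a system Γ, let b▷Γ consist of the variables of Γ, of sw(b), and of b▷α for each atom α of Γ.

Write J for b=b′⊔b″. Take the following reversible rules.

- **(E1)** ∅ ⇔ ∃b. sw(b), b=1. Also (b=1, α) ⇔ (b=1, b▷α).
- **(E2)** J ⇔ b=b″⊔b′. Also (∃u. b=u⊔b₃, u=b₁⊔b₂) ⇔ (∃u. b=b₁⊔u, u=b₂⊔b₃).
- **(E3)** (J, b▷α) ⇔ (J, b′▷α, b″▷α).
- **(E4)** (b▷(x=x′), b▷α) ⇔ (b▷(x=x′), b▷α′), where α′ is α with one occurrence of x replaced by x′.
- **(E5)** J ⇔ ∃z′,z″.Λ and J ⇔ ∃z.Λ, where Λ is J, b′▷(z=z′), b″▷(z=z″).
- **(E6)** For each structural rule or axiom of T, written ∃ȳ.Φ ⇒ ∃z̄.Ψ with ȳ, z̄ disjoint:

 ∃z̄. b▷Ψ ⇔ ∃b′,b″,ȳ,z̄. J, b′▷Φ, b″▷Ψ.

All are true in 𝓛, as one sees by considering the values of the switches. The second rule of (E5) uses that b′ and b″ are not both 1. In (E6), the forward direction takes b′=0, and the backward direction uses the truth of the original rule.

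Let T<sup>=</sup> consist of **W** and the equations of these rules. It is sound, and it is finite if T is finite.

### Sums

Let Γ₁,…,Γᵣ have the same ports and otherwise disjoint variables. A *sum* of them is a system consisting of

- the constraint b=1;
- a binary tree of ⊔-constraints with root b and leaves b₁,…,bᵣ;
- the systems bⱼ▷Γⱼ.

By (E2), all sums of the same systems are interconvertible. By (E1), a system is interconvertible with its one-term sum.

**Lemma 11.** Suppose Γ⇒Γ′ by one structural rule or axiom of T. Then a sum having Γ′ as a summand is interconvertible with the sum having an additional summand Γ.

*Proof.* Write Γ=C+Φ and Γ′=C+Ψ, and let b be the switch of Γ′. Apply (E6) to b▷Ψ, and then (E3) to each atom of C. The leaf b now has children b′ and b″, which guard C+Φ and C+Ψ respectively.

It remains to separate each non-port variable z of C between the two summands. Introduce z′, z″ by the first rule of (E5). By (E4), replace z by z′ in all atoms guarded by b′, and by z″ in all atoms guarded by b″. Now z occurs only in Λ, so the second rule of (E5) removes it. ∎

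Suppose T⊢c=d. Proposition 7, applied in both directions, gives a cycle

Γ₀ ⇒ Γ₁ ⇒ … ⇒ Γₙ = Γ₀

passing through c[ū;v̄] and d[ū;v̄]. Start at either of these two systems and apply Lemma 11 backwards around the cycle. Each is thereby interconvertible with a sum of Γ₀,…,Γₙ₋₁. By Lemma 6, T<sup>=</sup>⊢c=d. ∎

## 9. Proof of Theorem 5

Identify tuples of languages with labelled trees. Left quotients are then subtrees.

The set of runs of a diagram is MSO-definable, compact, and closed under subtrees. The projection π preserves these three properties. This proves necessity.

Conversely, let X be a monotone relation with the stated properties. Take a Muller automaton for X, and keep only the states that occur in some accepting run from an initial state. Let X′ be the set of trees that admit a labelling by these states respecting the transitions, with no initial or acceptance condition. Clearly X⊆X′.

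Let t∈X′, with such a labelling and root state q. For each h, replace every subtree at depth h by a tree accepted from the state found there. The resulting tree tₕ is accepted from q. Grafting it into an accepting run at an occurrence of q shows that tₕ is a subtree of a member of X. So tₕ∈X. The trees tₕ converge to t, so t∈X. Hence X=X′.

Encode states by bits z̄. The transition condition becomes a Boolean equation

φ(ū,v̄,z̄,(σₐz̄)ₐ)=1.

By (1), the diagram ⟨ū | φ=1 | v̄⟩ denotes the monotone closure of X′, which is X. ∎
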